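# Realizing unitary transformations on spatial and internal modes of light with asymptotically fewest beam splitters

Claude

*Autonomous unpublished manuscript*

## Abstract

The design of Dhand and Goyal realizes any unitary transformation on $n$ spatial and $d$ internal modes with $n(n-1)$ beam splitters, and Dhand conjectured that this number is optimal. We show that the conjecture holds if the reflectivities are fixed, and that it fails for every $d$ and large $n$ if they can be chosen. In the second case the optimal number is
$$\frac{d^2}{d^2+1}\,n^2+O(n^{3/2}\log^2 n),$$
which for polarization is $4n^2/5$ to leading order. The realization is exact, and a single layout serves all unitary matrices. We also determine the optimal leading coefficient for tunable couplers whose coupling rate depends on the internal mode.

## 1 Introduction

### 1.1 Research problem and objectives

Beam splitters must be aligned and stabilized against one another, so their number limits the size of an interferometer. The design of Reck *et al.* [3] uses one beam splitter for each pair of modes. Many of these can be avoided if each of $n$ spatial modes, or *paths*, carries $d$ internal modes such as polarizations.

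Dhand and Goyal [1, Ch. 4; 2] use the cosine-sine decomposition (CSD) to factor any $U\in\mathrm U(nd)$ into internal transformations and $n(n-1)/2$ cosine-sine (CS) matrices. Each CS matrix takes two balanced beam splitters. Dhand [1, Sec. 8.2.1] conjectures that no design needs fewer beam splitters, and asks whether the number of internal elements can be lowered.

Later designs extend the CSD approach to spatiotemporal architectures [4] and reduce its depth [5], but they retain the $n(n-1)/2$ CS matrices. The hybrid path–polarization design of Chen *et al.* [6] uses $n(n-1)$ polarization-dependent beam splitters. We know of no design that uses fewer than $n(n-1)$ beam splitters acting alike on all internal modes. Our objective is to find the true minimum.

### 1.2 Optimal realization in spatial and internal degrees of freedom

For a complex matrix $Y$, let
$$\Omega(Y)=\begin{pmatrix}0&-Y^\dagger\\ Y&0\end{pmatrix},\qquad C(Y)=e^{\Omega(Y)}.$$
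Fix a nonzero $d\times d$ diagonal matrix $\kappa\ge0$ of coupling rates. A *coupler* applies $C(\theta\kappa)$ to two paths, for a real $\theta$ of our choice. For $\kappa=\mathbb 1$ this is an ordinary beam splitter of variable reflectivity that treats all internal modes alike. An *internal transformation* applies an element of $\mathrm U(d)$ to one path.

A *layout* is a sequence of pairs of paths. It *realizes* $U$ if couplers on these pairs, with internal transformations placed anywhere, can be set to have product $U$.

Let $m_1,m_2,\dots$ be the multiplicities of the distinct positive rates, and let $m_0$ be the number of zero rates. Define
$$\nu=2d^2+1-2m_0^2-\sum_{i\ge1}m_i^2 .\tag{1}$$
All constants below, including those implied by $O(\cdot)$, depend only on $d$ and $\kappa$.

**Theorem 1 (Optimal number of couplers).** *For each $n\geq2$ there is one layout with at most*
$$\frac{d^2}{\nu}\,n^2+O(n^{3/2}\log^2 n)$$
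*couplers that realizes every $U\in\mathrm U(nd)$ exactly. Almost every $U$ requires at least $d^2n(n-1)/\nu$ couplers, even if the layout may depend on $U$.*

**Corollary 2 (Resolution of the conjecture).** *Let $\kappa=\mathbb 1$, so that $\nu=d^2+1$.*

1. *With balanced beam splitters, the minimum number needed for all of $\mathrm U(nd)$ is exactly $n(n-1)$. It can be attained with $n^2$ internal transformations, which is also minimal.*
2. *With variable beam splitters, the minimum is $n(n-1)$ if $n(n-1)\le d^2$. As $n\to\infty$ it is $d^2n^2/(d^2+1)+O(n^{3/2}\log^2n)$, and hence less than $n(n-1)$.*

The lower bounds count parameters, as is customary in circuit synthesis [7]. The main contribution is the matching construction. A variable beam splitter has one more parameter than a balanced one, but a single CS matrix cannot profit from this because it still needs two beam splitters. We therefore pool the extra parameters of many beam splitters. The resulting equations are nonlinear, and we arrange the elimination so that they only have to be solved for weak couplers.

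Several ingredients are borrowed. Weak couplers are known to dominate meshes for Haar-random matrices [8, 9], whereas we need them for every matrix. To obtain them we adapt greedy row removal [10] and the randomized Hadamard transform [11]. General $\kappa$, but not Corollary 2, also requires a theorem on non-commutative rank [12].

### 1.3 Overview

Section 2 presents the background on couplers. Section 3 gives the decomposition algorithm and proves it correct. Section 4 analyses its cost and completes the proofs of both results, and Section 5 concludes. The appendix extends one linear-algebra lemma from beam splitters to general couplers.

## 2 Background: Couplers and two-path gates

This section describes what one coupler can do and collects the auxiliary circuits needed later.

We divide matrices into $d\times d$ blocks. We write $[M]$ for the matrix of operator norms of the blocks of $M$, and $|M|$ for the largest of these norms. Entrywise, $[MM']\le[M][M']$. We give spaces of matrices the real inner product $\operatorname{Re}\operatorname{tr}(M^\dagger M')$, with norm $\|\cdot\|_F$. A *co-isometry* is a matrix $F$ with $FF^\dagger=\mathbb 1$.

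The clock-and-shift unitaries $\sigma_1,\dots,\sigma_{d^2}$ form a basis of $\mathbb C^{d\times d}$ and satisfy
$$\sum_p\sigma_pM\sigma_p^\dagger=\sum_p\sigma_p^\dagger M\sigma_p=d\operatorname{tr}(M)\,\mathbb 1.\tag{2}$$

### 2.1 Parameters of a coupler

For $A,A'\in\mathrm U(d)$,
$$(A\oplus A')\,C(z)\,(A\oplus A')^\dagger=C(A'zA^\dagger).\tag{3}$$
One coupler therefore realizes $C(z)$ for every $z$ in the cone
$$\mathcal Z=\{\theta A'\kappa A^\dagger:\theta\in\mathbb R,\ A,A'\in\mathrm U(d)\}.$$

Let $H$ be the group of pairs $(A,A')$ with $A'\kappa A^\dagger=\kappa$. In such a pair, both matrices commute with $\kappa^2$. They agree on its positive eigenspaces and are independent on its kernel. Hence $\dim H=2m_0^2+\sum_{i\geq1}m_i^2$, and $\mathcal Z$ is a smooth image of the $\nu$-dimensional manifold $\mathbb R\times(\mathrm U(d)^2/H)$.

The tangent space of $\mathcal Z$ at $\kappa$ is
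$$\mathcal T=\{\rho\kappa+a'\kappa-\kappa a:\rho\in\mathbb R,\ a,a'\in\mathfrak u(d)\}.$$
The map $(a,a')\mapsto a'\kappa-\kappa a$ has the Lie algebra of $H$ as its kernel, and its image is orthogonal to $\kappa$. Thus $\dim\mathcal T=\nu$.

### 2.2 Two-path gates

A *gate* is an arbitrary element of $\mathrm U(2d)$ acting on two paths.

**Lemma 3 (Cost of a gate).** *A constant number of couplers realizes every gate. For $\kappa=\mathbb 1$, two suffice.*

*Proof.* The second statement is the case $n=2$ of [2]. For general $\kappa$, the real span of $\mathcal Z$ is invariant under left and right multiplication by unitaries. It is therefore a nonzero ideal of $\mathbb C^{d\times d}$, which must be the whole algebra. Choose a real basis $z_1,\dots,z_{2d^2}$ from $\mathcal Z$. The map $(A,A',\theta)\mapsto(A\oplus A')\prod_iC(\theta_iz_i)$ has invertible differential at $(\mathbb 1,\mathbb 1,0)$, so its image contains a neighbourhood of $\mathbb 1$. For a large enough constant $q$, every gate has a $q$th root in this neighbourhood. ∎

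We use three standard circuits. In each, the positions of the gates do not depend on the data.

- **(G1) Block elimination.** By QR factorization, one gate nulls one block. A matrix with $k\times L$ blocks, $k\ge L$, can thus be made to vanish below its first $L$ block rows with at most $kL$ gates. A unitary on $k$ paths takes $k(k-1)/2$ gates.
- **(G2) Completion of a row.** A co-isometry $F\in\mathbb C^{d\times wd}$ is the first block row of a unitary that takes $w-1$ gates. To see this, apply (G1) to $F^\dagger$.
- **(G3) Routing.** A network of $O(k\log k)$ optional swaps realizes every permutation of $k$ paths [13, 14].

Gates can waste couplers, so our algorithm must use only $o(n^2)$ of them.

## 3 Algorithm to design an optimal realization

This section is organized from the smallest circuit to the largest. After stating the inputs and outputs, we find a pattern of couplers that wastes no parameter. We then use this pattern to null many small blocks at once, and show how to make almost all blocks small.

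### 3.1 Inputs and outputs of the algorithm

The algorithm takes $U\in\mathrm U(nd)$ and returns couplers, gates and internal transformations whose product is $U^\dagger$. Since $C(z)^\dagger=C(-z)$, the reversed layout realizes $U$.

Each iteration treats a *panel* of $L$ block columns. It collects the panel in $L$ *pivot paths* by nulling the other block rows in *batches*.

### 3.2 A coupling pattern without redundant parameters

**Lemma 4 (Coupling pattern).** *There are positive integers $r,\ell$ with $r\nu=2\ell d^2$, unitaries $V_1,\dots,V_r\in\mathrm U(d)$ and co-isometries $F_1,\dots,F_r\in\mathbb C^{d\times\ell d}$ such that*
$$\Phi:\mathcal T^r\to\mathbb C^{d\times\ell d},\qquad\Phi(u)=\sum_jV_ju_jF_j$$
*is a real-linear bijection.*

*Proof for $\kappa=\mathbb 1$.* Here $\mathcal T=\mathbb R\mathbb 1\oplus\mathfrak u(d)$, and $\mathcal T^\perp$ consists of the traceless Hermitian matrices. Take $\ell=d^2+1$, $r=2d^2$ and all $V_j=\mathbb 1$. Number the block columns $0,\dots,d^2$. For each $p=1,\dots,d^2$, use two co-isometries, whose unlisted blocks are zero:

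- $\sigma_p/\sqrt2$ in block $0$ and $\mathbb 1/\sqrt2$ in block $p$;
- $i\mathbb 1$ in block $p$.

Suppose that $y=(y_0,\dots,y_{d^2})$ is orthogonal to the image of $\Phi$. Then $yF_j^\dagger\in\mathcal T^\perp$ for all $j$, so both $y_0\sigma_p^\dagger+y_p$ and $-iy_p$ are traceless and Hermitian. Taking traces gives $\operatorname{tr}(y_0\sigma_p^\dagger)=0$ for every $p$, whence $y_0=0$. Each $y_p$ is then both Hermitian and anti-Hermitian, so it vanishes. Thus $\Phi$ is onto, and its domain and range have equal dimension. ∎

The appendix proves the lemma for general $\kappa$. For polarization, the pattern controls five blocks with eight beam splitters, where the CSD uses ten.

**Lemma 5 (Local solution).** *There are a matrix $\Gamma\in\mathbb C^{d\times\ell d}$ and smooth maps $z_1,\dots,z_r$, from a neighbourhood of $\{y\in\mathbb C^{d\times\ell d}:|y|\le1\}$ to $\mathcal Z$, such that*
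$$\sum_jz_j(y)F_j=\Gamma+y.\tag{4}$$

*Proof.* Write each $u\in\mathcal T$ as $\rho\kappa+a'\kappa-\kappa a$, with $\rho,a,a'$ depending linearly on $u$. Set $\zeta(u)=(1+\rho)e^{a'}\kappa e^{-a}\in\mathcal Z$. The map $(u_j)\mapsto\sum_jV_j\zeta(u_j)F_j$ has differential $\Phi$ at $0$. The inverse function theorem gives (4) for small $y$. Because $\mathcal Z$ is a cone, rescaling extends the range of $y$ as required. ∎

### 3.3 Nulling a batch of small blocks

Two obstacles separate (4) from a circuit. The $r$ co-isometries need not be mutually orthogonal, and couplers do not commute. We meet the first by presenting the co-isometries one after another, each to the entire batch. We meet the second with a fixed-point argument.

**Lemma 6 (Batch nulling).** *There is a constant $c>0$ with the following property. For all $g,B\ge1$ and $L=g\ell$, there is a circuit on $L$ pivot paths and $B$ batch paths with $2d^2BL/\nu$ couplers and $O(B+L)$ gates, in fixed positions. For every $X\in\mathbb C^{Bd\times Ld}$ with $|X|\le c/\sqrt{BL}$, it can be set to a unitary $G$ such that*
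$$G\begin{pmatrix}\mathbb 1\\X\end{pmatrix}=\begin{pmatrix}*\\0\end{pmatrix}.$$

*Proof.* We build the circuit, bound its higher-order terms, and then solve for its settings.

*The circuit.* Let $M$ be a unitary on the pivots whose block row at pivot path $p$ is $F$. A *sweep* applies $M$, then $C(z_a)$ between path $p$ and batch path $a$ for $a=1,\dots,B$, and finally $M^\dagger$. It equals a product of matrices $C(Y_a)$, where $Y_a\in\mathbb C^{Bd\times Ld}$ has $z_aF$ in block row $a$ and zeros elsewhere.

Divide the pivots into $g$ groups of $\ell$ paths. Let $t>0$, and let $Y\in\mathbb C^{Bd\times Ld}$ satisfy $|Y|\le1$. Write $y_{ah}$ for the part of $Y$ in block row $a$ and group $h$.

For each group $h$ and each $j\le r$, perform a sweep with $F=F_j$ on group $h$ and with couplers $z_a=t\,z_j(y_{ah})$. These sweeps use $rgB=2d^2BL/\nu$ couplers and, by (G2), at most $2(\ell-1)rg$ gates.

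One further sweep cancels $\Gamma$. The singular value decomposition gives $\Gamma=QF_0$ with $Q$ square and $F_0$ a co-isometry. Take $F=(F_0,\dots,F_0)/\sqrt g$ and $z_a=-t\sqrt g\,Q$, and implement these $C(z_a)$ as gates. This sweep uses at most $B+2L$ gates.

The circuit now has the form $G(Y)=\prod_\alpha C(Y_\alpha)$, and (4) gives
$$\sum_\alpha Y_\alpha=tY.$$

*Higher-order terms.* Choose a constant $b_0$ that bounds $|\Gamma|$ as well as the norms and Lipschitz constants of the $z_j$ on $|y|\le1$. Let $\Lambda_\alpha$ have the entry $b_0t$ at each block position that $\Omega(Y_\alpha)$ can occupy, and zeros elsewhere. Then
$$[\Omega(Y_\alpha)]\le\Lambda_\alpha,\qquad[\Omega(Y_\alpha)-\Omega(Y'_\alpha)]\le|Y-Y'|\,\Lambda_\alpha .$$
Each block position is shared by at most $r+1$ factors. With $b=(r+1)b_0$ and $J$ the $B\times L$ all-ones matrix, we obtain
$$\sum_\alpha\Lambda_\alpha\le\Lambda:=bt\begin{pmatrix}0&J^{\mathsf T}\\J&0\end{pmatrix}.$$

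Expand the exponentials, and let $G_s$ collect the words of length $s$ in the matrices $\Omega(Y_\alpha)$. Each word occurs at most once, with a coefficient in $[0,1]$. Consequently,
$$[G_s(Y)]\le\Lambda^s,\qquad[G_s(Y)-G_s(Y')]\le s|Y-Y'|\,\Lambda^s.\tag{5}$$
With respect to the pivots (index 1) and the batch (index 2), the even terms are diagonal and the odd terms are off-diagonal. The matrix that we must null is therefore
$$G_{21}+G_{22}X=tY+X+R(Y),\qquad R=\sum_{s\ge1}\big((G_{2s+1})_{21}+(G_{2s})_{22}X\big).$$

*Solution.* Put $\eta=b^2t^2BL$. The identity $JJ^{\mathsf T}J=BL\,J$ yields
$$(\Lambda^{2s+1})_{21}=bt\,\eta^sJ,\qquad(\Lambda^{2s})_{22}\,J=\eta^sJ.$$
Suppose that $|X|\le t/2$. By (5), both $|R|$ and the Lipschitz constant of $R$ are at most
$$t\,(b+1)\sum_{s\ge1}(2s+1)\eta^s.$$
Fix a constant $\eta>0$ that makes this bound at most $t/2$. This choice determines $t=\sqrt\eta/(b\sqrt{BL})$, and we set $c=\sqrt\eta/(2b)$, so that the hypothesis on $X$ reads $|X|\le t/2$.

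The map
$$Y\mapsto-\big(X+R(Y)\big)/t\tag{6}$$
now sends $\{|Y|\le1\}$ into itself and contracts distances by a factor of at least two. At its fixed point, $G_{21}+G_{22}X=0$ exactly. ∎

### 3.4 Division of the paths into batches

It remains to meet the hypothesis of Lemma 6 for an arbitrary $U$. For large $n$, let $L=g\ell$, where $g$ is the largest power of two such that $L\le\sqrt n/\ln n$. Define
$$\lambda^2=2\ln(8n^2d^2),\qquad\Delta=\big\lceil L\max\{4d,\ 8d^3\ell\lambda^2/c^2\}\big\rceil=O(L\log n).\tag{7}$$

Suppose that $k$ paths remain, with $2\Delta\le k\le n$. Set $k_0=k$, and define
$$B_i=\lfloor k_{i-1}/\Delta\rfloor,\qquad k_i=k_{i-1}-B_i$$
until the first index $I$ with $k_I<2\Delta$. These numbers do not depend on $U$. Since $k_i\le k_{i-1}(1-1/(2\Delta))$, we have $I\le2\Delta\ln n$. Also, $k_I\ge2\Delta-2\ge L$.

**Lemma 7 (Choice of batches).** *Let $x_1,\dots,x_k\in\mathbb C^{d\times Ld}$ satisfy $\sum_ax_a^\dagger x_a=\mathbb 1$. These rows can be divided into batches of sizes $B_1,\dots,B_I$ and a core of size $k_I$ so that the following holds. Let $S_i$ be the sum of $x_a^\dagger x_a$ over the rows outside batches $1,\dots,i$. Then $S_i$ is invertible, and each row $a$ of batch $i$ satisfies*
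$$\operatorname{tr}(x_aS_i^{-1}x_a^\dagger)\le4Ld/k_{i-1}.\tag{8}$$

*Proof.* We have $S_0=\mathbb 1$. Suppose that $S_{i-1}$ is invertible. The scores $\operatorname{tr}(x_aS_{i-1}^{-1}x_a^\dagger)$ of the $k_{i-1}$ unassigned rows sum to $Ld$. Let batch $i$ consist of $B_i$ rows with the lowest scores.

As $B_i\le k_{i-1}/2$, each of these scores is at most $2Ld/k_{i-1}$. Their sum is at most $2Ld/\Delta\le1/2$. This sum is the trace of the positive semidefinite matrix $S_{i-1}^{-1/2}(S_{i-1}-S_i)S_{i-1}^{-1/2}$, so $S_i\ge S_{i-1}/2$. Hence $S_i^{-1}\le2S_{i-1}^{-1}$, which gives (8). ∎

Inequality (8) controls whole rows. The next lemma spreads each row over its blocks.

**Lemma 8 (Spreading).** *Let $B\le n$, and let each block row $X_a$ of $X\in\mathbb C^{Bd\times Ld}$ satisfy $\|X_a\|_F\le\mu$. There is a unitary $W$ on the pivots, made of $O(L\log L)$ gates in fixed positions, such that*
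$$|XW|^2\le2d^2\lambda^2\mu^2/g.$$

*Proof.* Let $\mathsf H$ be the orthogonal Walsh–Hadamard matrix of order $g$. For signs $\epsilon_h=\pm1$, set $W=(\operatorname{diag}(\epsilon)\,\mathsf H)\otimes\mathbb 1_{\ell d}$. The butterfly circuit realizes $W$ with $(L/2)\log_2g$ gates.

Choose the signs independently and uniformly. The real or imaginary part of an entry of $XW$ has the form $\sum_h\epsilon_hv_h$, with $\sum_hv_h^2\le\mu^2/g$. By Hoeffding's inequality, its modulus exceeds $\lambda\mu/\sqrt g$ with probability at most $2e^{-\lambda^2/2}=1/(4n^2d^2)$.

There are at most $2n^2d^2$ such parts, so some choice of signs keeps all of them within this bound. The norm of a block is at most $d$ times the modulus of its largest entry, and the claim follows. ∎

### 3.5 Decomposition of the unitary matrix

**Algorithm 1 (Panel decomposition).**

**Input:** $U\in\mathrm U(nd)$.

**Output:** a circuit that reduces $U$ to $\mathbb 1$ by left multiplication.

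1. Set $k\leftarrow n$. While $k\ge2\Delta$, carry out steps 2–5 on the remaining $k$ paths.
2. Apply Lemma 7 to the block rows of the first $L$ block columns. Use (G3) to bring the core to the top, followed by batches $I,\dots,1$.
3. Use (G1) to collect the core rows of the panel in the first $L$ paths, which serve as pivots.
4. For $i=I,\dots,1$, let $P$ and $x$ be the parts of the panel in the pivots and in batch $i$.
   - Set $X=xP^{-1}$, and apply the matrix $W^\dagger$ from Lemma 8 to the pivots.
   - Apply the circuit of Lemma 6 for $XW$, with settings given by the fixed point of (6).
5. The matrix now has the form $P\oplus U'$. Undo $P$ with (G1), replace $U$ by $U'$, and set $k\leftarrow k-L$.
6. Reduce the matrix on the last $k<2\Delta$ paths with (G1).

**Theorem 9 (Algorithm 1 is correct).** *For large $n$, Algorithm 1 reduces every $U\in\mathrm U(nd)$ to the identity, and its layout does not depend on $U$.*

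*Proof.* The panel has orthonormal columns, so Lemma 7 applies in step 2.

Consider step 4 for batch $i$. By induction, the core and batches $I,\dots,i+1$ have been mixed unitarily among themselves, and their part of the panel vanishes outside the pivots. The other rows are untouched. Hence $P^\dagger P=S_i$, and $P$ is invertible. By (8),
$$\|X_a\|_F^2=\operatorname{tr}(x_aS_i^{-1}x_a^\dagger)\le4Ld/k_{i-1}.$$
Lemma 8, definition (7) and the bound $B_i\le k_{i-1}/\Delta$ then give
$$|XW|^2\le\frac{8d^3\ell\lambda^2}{k_{i-1}}\le\frac{c^2\Delta}{Lk_{i-1}}\le\frac{c^2}{B_iL}.$$
Thus $XW$ satisfies the hypothesis of Lemma 6. Since
$$\begin{pmatrix}W^\dagger P\\x\end{pmatrix}=\begin{pmatrix}\mathbb 1\\XW\end{pmatrix}W^\dagger P,$$
the circuit nulls batch $i$, which completes the induction.

After the last batch, the panel is supported on the pivots. Unitarity then forces the form $P\oplus U'$ in step 5.

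Finally, the positions of all elements are determined by $n$, $L$ and the sizes $B_i$. Only their settings depend on $U$. ∎

## 4 Cost analysis: Number of optical elements

We first count the couplers in Algorithm 1. We then prove the lower bound and specialize to beam splitters.

### 4.1 Cost of the algorithm

An iteration on $k$ paths nulls $k-k_I\le k-L$ rows by Lemma 6, using $2d^2L/\nu$ couplers per row. Summed over the iterations, these couplers number at most
$$\frac{2d^2}{\nu}\sum_{p\ge1}L\max\{n-pL,0\}\le\frac{d^2}{\nu}\,n^2.$$

Everything else is counted in gates. Using $I=O(L\log^2n)$, the cost of one iteration is as follows.

| Operation | Gates |
|---|---|
| Routing (step 2) | $O(n\log n)$ |
| Core and pivots (steps 3, 5) | $O(\Delta L)=O(L^2\log n)$ |
| Spreading (step 4) | $O(IL\log L)=O(L^2\log^3n)$ |
| Gates in Lemma 6 (step 4) | $O(\sum_i(B_i+L))=O(n+L^2\log^2n)$ |

Because $L=\Theta(\sqrt n/\log n)$, an iteration takes $O(n\log n)$ gates. There are at most $n/L=O(\sqrt n\log n)$ iterations, and step 6 adds $O(\Delta^2)=O(n)$ gates. By Lemma 3, all the gates together cost $O(n^{3/2}\log^2n)$ couplers. The finitely many small values of $n$ are covered by (G1). This proves the upper bound of Theorem 1.

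### 4.2 Lower bound

**Theorem 10 (Parameter bound).** *Allow $N_{\rm f}$ couplers whose angles lie in a prescribed countable set, and $N_{\rm v}$ couplers with free angles. If*
$$(\nu-1)N_{\rm f}+\nu N_{\rm v}<d^2n(n-1),\tag{9}$$
*then the matrices realized by all layouts together have Haar measure zero. This remains true if we permit ancillary vacuum paths and only ask for $sU$, with some $s>0$, on the $n$ signal paths.*

*Proof.* There are countably many layouts and choices of the prescribed angles, so we may fix one of each. Equation (3) lets us move every internal transformation to the output. The circuit then becomes
$$(A_1\oplus A_2\oplus\cdots)\,C(z_N)\cdots C(z_1),\qquad z_i\in\mathcal Z,$$
with each factor acting on its pair of paths.

By Section 2.1, each $z_i$ is parametrized by a manifold of dimension $\nu$ if its angle is free, and of dimension $\nu-1$ otherwise. Only $A_1,\dots,A_n$ affect the submatrix on the signal paths.

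Where this submatrix is nonzero, rescale it to norm $\sqrt{nd}$. The result is a smooth function on a manifold of dimension $nd^2+(\nu-1)N_{\rm f}+\nu N_{\rm v}$, which is less than $n^2d^2$ by (9). Its image therefore has zero $n^2d^2$-dimensional measure. ∎

The case $N_{\rm f}=0$ completes the proof of Theorem 1.

### 4.3 Beam splitters and internal elements

*Proof of Corollary 2.* For balanced beam splitters, Theorem 10 with $\nu-1=d^2$ requires $N_{\rm f}\ge n(n-1)$. The design of [2] attains this number.

To count internal transformations, write those entering a beam splitter as
$$A\oplus A'=(A'\oplus A')(A'^\dagger A\oplus\mathbb 1).$$
The factor $A'\oplus A'$ commutes with the beam splitter and can be merged into the transformations that follow. Working from input to output leaves one internal transformation per beam splitter and $n$ more at the output. The design of [2] thus needs only $n(n-1)+n=n^2$ of them. Fewer would supply fewer than $n^2d^2$ parameters. For $n=2$, this form is the known block-ZXZ decomposition [15].

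For variable beam splitters, the lower bound equals $n(n-1)-n(n-1)/(d^2+1)$. It exceeds $n(n-1)-1$ when $n(n-1)\le d^2$. The asymptotic statement is Theorem 1. ∎

In the accounting of [1], an internal transformation costs $d^2$ elements, and the CSD design needs $n^2d^2+n(n-1)d$ internal elements in total. The merging above lowers this to $n^2d^2$. Applied to Algorithm 1, it gives $n^2d^4/(d^2+1)+o(n^2)$. Our design therefore saves internal elements as well as beam splitters.

The table compares Theorem 1 with designs that realize each CS matrix separately, for $d\ge2$.

| Coupler | $\nu$ | Separate CS matrices | Optimum, to leading order |
|---|---|---|---|
| Beam splitter | $d^2+1$ | $n(n-1)$ [2] | $\dfrac{d^2n^2}{d^2+1}$ |
| Distinct positive rates | $2d^2-d+1$ | at least $n(n-1)$ | $\dfrac{d^2n^2}{2d^2-d+1}$ |
| One coupled mode | $4d-2$ | $d\,n(n-1)/2$ [5] | $\dfrac{d^2n^2}{4d-2}$ |

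In the last two rows, the saving approaches a factor of at least two as $d$ grows.

## 5 Conclusion

### 5.1 Summary of results

We have determined, to leading order, the number of tunable couplers needed for all unitary transformations on spatial and internal modes. The Dhand–Goyal count is optimal for balanced beam splitters. Variable reflectivity lowers it asymptotically by the factor $d^2/(d^2+1)$, and no design can lower it further.

The saving counts a beam splitter of chosen reflectivity as one element, as is done for the Reck design in [1]. If each must be assembled from two balanced beam splitters, the first part of Corollary 2 applies instead.

### 5.2 Open problems

Our constants are large, and we do not know the smallest $n$ at which $n(n-1)$ can be beaten. For polarization, the first undecided case is $n=3$, where the minimum is five or six. We also do not know whether the remainder in Theorem 1 can be reduced to $O(n)$. Finally, our layout couples distant paths and is not designed for low depth. Attaining the same count with a planar mesh of small depth remains open.

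## Appendix: Coupling pattern for arbitrary rates

Here we prove Lemma 4 for general $\kappa$. We use the following case of the main theorem of [12].

> Let $\mathcal A$ be a real vector space of linear maps between two real spaces of the same finite dimension. Suppose that $\dim\operatorname{span}\mathcal A(\mathcal S)\ge\dim\mathcal S$ for every subspace $\mathcal S$ of the domain. Then, for some $s$, there is an invertible $s\times s$ block matrix whose blocks all lie in $\mathcal A$.

The proof has three steps. The first is a version of Gurvits' observation that doubly stochastic operators do not decrease rank [16].

*Step 1: a dimension estimate.* Let $\mathcal X=\mathcal T^{d^2}$. For $e=(e_1,\dots,e_{d^2})$ with $e_p\in\mathbb C^d$, define
$$\beta_e:\mathcal X\to\mathbb C^d,\qquad\beta_e(u)=\sum_p\sigma_pu_pe_p.$$
These maps form a real vector space.

Let $\mathcal X'\subset\mathcal X$ be a real subspace, and let $\mathcal W$ be the span of all the images $\beta_e(\mathcal X')$. It is a complex subspace, say of complex dimension $w$ and with orthogonal projector $\Pi$. It contains the columns of $\sigma_pu_p$ for every $u\in\mathcal X'$ and every $p$.

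Left multiplication by $\sigma_p^\dagger\Pi\sigma_p$ is an orthogonal projector $\Pi_p$ on $\mathbb C^{d\times d}$. For $u\in\mathcal X'$, we have $u_p\in\mathcal T\cap\operatorname{ran}\Pi_p$. This intersection has real dimension at most $\operatorname{tr}_{\mathbb R}(\Pi_{\mathcal T}\Pi_p)$, where $\Pi_{\mathcal T}$ is the orthogonal projector onto $\mathcal T$. Equation (2) gives $\sum_p\Pi_p=dw\cdot\mathrm{id}$. Therefore
$$\dim\mathcal X'\le\nu dw.\tag{10}$$

*Step 2: a bijection.* Let $\mathcal A$ consist of the maps $\mathcal X^{2d}\to(\mathbb C^d)^{\nu d^2}$ whose blocks all have the form $\beta_e$. Both spaces have real dimension $2\nu d^3$.

Given a subspace $\mathcal S\subset\mathcal X^{2d}$, let $\mathcal X'$ be the sum of its $2d$ coordinate projections. Then $\mathcal A(\mathcal S)$ spans $\mathcal W^{\nu d^2}$. By (10), this space has real dimension
$$2w\nu d^2\ge2d\dim\mathcal X'\ge\dim\mathcal S.$$
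The quoted theorem now supplies a bijection $\mathcal X^{2ds}\to(\mathbb C^d)^{\nu d^2s}$ with blocks of the form $\beta_e$. Arranging its outputs as the columns of a matrix, we can write it as
$$\Phi_E:\mathcal T^{r_0}\to\mathbb C^{d\times m},\qquad\Phi_E(u)=\sum_{j=1}^{r_0}V_ju_jE_j.$$
Here $r_0=2d^3s$ and $m=\nu d^2s$, each $V_j$ is one of the $\sigma_p$, and $E_j\in\mathbb C^{d\times m}$.

*Step 3: co-isometries.* By Step 2, $\det\Phi_E$ is a nonzero real polynomial in $E=(E_j)$. The same is then true of $\prod_p\det\Phi_{\sigma_pE}$, where $\sigma_pE=(\sigma_pE_j)_j$. Choose $E$ so that this product is nonzero. In particular, every $E_j\ne0$.

Let $h_{qp}=1-2\delta_{qp}$ for $1\le p,q\le d^2$. This matrix of signs is invertible because $d^2\ne2$. Define
$$F_{jq}=\frac{(h_{q1}\sigma_1E_j,\ \dots,\ h_{qd^2}\sigma_{d^2}E_j)}{\sqrt d\,\|E_j\|_F}.$$
Equation (2) shows that $F_{jq}F_{jq}^\dagger=\mathbb 1$. The $p$th part of $\sum_{j,q}V_ju_{jq}F_{jq}$ equals $\Phi_{\sigma_pE}(u^{(p)})$, where
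$$u^{(p)}_j=\frac{\sum_qh_{qp}u_{jq}}{\sqrt d\,\|E_j\|_F}.$$
The substitution $(u_{jq})\mapsto(u^{(p)}_j)$ is invertible, and so is every $\Phi_{\sigma_pE}$. Lemma 4 follows with $r=d^2r_0$ and $\ell=dm$. ∎
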